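# Closure spaces enriched in a bicategory: duality, limits and Vopěnka's principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen proved that, over a small quantaloid, closure spaces with closed continuous distributors are dual to complete enriched categories. He also showed that discrete spaces suffice and that the resulting category is complete and cocomplete. We extend the duality to every biclosed, locally complete and cocomplete bicategory with a set of objects, and determine when the other two assertions survive. Over a symmetric monoidal base, discrete spaces suffice exactly when the base is a preorder. Over each non-thin base in a class that includes sets, modules, Grothendieck toposes and Banach spaces, the cocomplete categories in the duality admit bipullbacks exactly when Vopěnka's principle holds. They admit bipushouts exactly when weak Vopěnka's principle holds.

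## 1. Introduction

### Previous results

Let $\mathcal Q$ be a small quantaloid. The main theorem of Shen [13, Theorem 4.3.7] is an equivalence
$$(\mathcal Q\text{-}\mathbf{ClsDist})_{\rm cl}^{\rm op}\simeq\mathcal Q\text{-}\mathbf{Sup}.$$
Shen deduces that closure spaces on discrete $\mathcal Q$-categories suffice [13, Theorem 4.4.2], and that these categories are complete and cocomplete [13, Corollary 4.3.9]. Related equivalences concern back diagonals [15, 11], interior spaces [14] and domains [20]. In all of them the base of enrichment is locally ordered.

Two unordered cases are known.

- Caramello and Osmond [6] identify geometric morphisms with continuous distributors of sites. Here the base is $\mathbf{Set}$ and the closure operators are left exact.
- For accessible closure operators over a locally presentable symmetric monoidal base, the duality amounts to the presentation of locally presentable categories by sketches [9]. Limits and colimits of locally presentable categories are treated in [5].

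Shen's closure operators are arbitrary, and we impose neither exactness nor accessibility. Arbitrary reflections are known to involve large cardinals. *Vopěnka's principle* (VP) says that the category of graphs has no large discrete full subcategory. *Weak Vopěnka's principle* (WVP) says that $\mathrm{Ord}^{\rm op}$ does not embed fully in it. They are equivalent, respectively, to smallness and to reflectivity of all orthogonality classes of graphs [2, 3], or of abelian groups [12].

### Definitions

We work in Gödel–Bernays set theory with global choice, or relative to a fixed universe.

A **base** is a bicategory $\mathcal W$ with a set of objects such that:

- its hom-categories are locally small, complete and cocomplete;
- the functors $-\circ u$ and $v\circ-$ have right adjoints $-\swarrow u$ and $v\searrow-$.

A base is **thin** if its hom-categories are preorders, and **presentable** if they are locally presentable. Up to biequivalence, the thin presentable bases are exactly the small quantaloids.

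A **closure space** $(X,c)$ is a small $\mathcal W$-category $X$ with an idempotent $\mathcal W$-monad $(c,\eta^c)$ on its presheaf category $PX$. The *closed* presheaves, those at which $\eta^c$ is invertible, form a reflective subcategory $C(X,c)$.

A distributor $\zeta:X\nrightarrow Y$ has a transpose $\tilde\zeta:Y\to PX$. Its cocontinuous extension $\zeta^*:PY\to PX$ has a right adjoint $\zeta_*$. We call $\zeta:(X,c)\nrightarrow(Y,d)$

- **continuous** if there is a $\mathcal W$-natural $\theta:\zeta^*d\Rightarrow c\zeta^*$ with $\theta\cdot\zeta^*\eta^d=\eta^c\zeta^*$;
- **closed** if $\tilde\zeta$ takes values in $C(X,c)$.

Let $\operatorname{cl}\zeta$ be the distributor with transpose $c\tilde\zeta$.

Let $\mathcal W\text{-}\mathbf{Sup}$ be the 2-category of cocomplete $\mathcal W$-categories with a small dense subcategory, cocontinuous functors and natural transformations. For a small quantaloid, each object embeds in a small presheaf category, so this is Shen's $\mathcal Q\text{-}\mathbf{Sup}$ up to biequivalence. The other definitions specialize literally to his.

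### New results

**Theorem A.** *For every base $\mathcal W$, closure spaces, closed continuous distributors and their morphisms form a bicategory with composition $\operatorname{cl}(\xi\circ\zeta)$. The assignment $(X,c)\mapsto C(X,c)$ is a biequivalence*
$$(\mathcal W\text{-}\mathbf{ClsDist})_{\rm cl}^{\rm op}\simeq\mathcal W\text{-}\mathbf{Sup}.$$

**Theorem B.** *Let the base be a complete and cocomplete symmetric monoidal closed category $\mathcal V$. Every closure space is equivalent in this bicategory to one on a discrete $\mathcal V$-category if and only if $\mathcal V$ is thin.*

A cocomplete category **has supports** if, for every morphism $x:g\to(1+S)\cdot a$ into a copower, there is a least $U\subseteq S$ such that $x$ factors through $(1+U)\cdot a$. Examples include complete lattices, locally finitely presentable categories, Grothendieck toposes, Grothendieck abelian categories, and Banach spaces with contractions (Lemma 6).

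Call an object of $\mathcal W\text{-}\mathbf{Sup}$ **presentable** if, for each $q\in\mathcal W$, its ordinary category of objects of type $q$ is locally presentable.

**Theorem C.** *Fix a presentable base $\mathcal W$ whose hom-categories have supports.*

1. *The following are equivalent:*
   - *$\mathcal W\text{-}\mathbf{Sup}$ has bipullbacks;*
   - *it has all small weighted bilimits;*
   - *all its objects are presentable;*
   - *$\mathcal W$ is thin or VP holds.*
2. *The following are equivalent:*
   - *$\mathcal W\text{-}\mathbf{Sup}$ has bipushouts;*
   - *it has all small weighted bicolimits;*
   - *$\mathcal W$ is thin or WVP holds.*

*In each list the last condition implies the others for every presentable base.*

By Theorem A, the same holds for closure spaces with limits and colimits interchanged. Wilson showed that WVP is equivalent to "Ord is Woodin" and is strictly weaker than VP [18, 19]. Thus, for any one non-thin base as in Theorem C, closure spaces have all small bilimits exactly when Ord is Woodin, while the existence of bicolimits is strictly stronger.

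Theorem A contains Shen's theorem, and its proof is formal. Most of the work lies in the necessity statements of Theorem C. I do not know whether symmetry can be dropped from Theorem B, or supports from Theorem C.

## 2. Preliminaries

### Enriched categories

We use the standard theory of categories enriched in a bicategory [4, 7, 8, 16], with the conventions of [13]. Objects have types $|x|\in\mathcal W$, and $A(x,y)\in\mathcal W(|x|,|y|)$. The *fibre* $A_q$ is the ordinary category of objects of type $q$, with morphisms the 2-cells $1_q\to A(x,y)$. A morphism of $A$ means a morphism in some fibre. Subcategories are full, and replete unless chosen to be small.

Let $X$ be small. We use three standard facts.

**(E1)** $PX$ is complete and cocomplete, with fibrewise limits and colimits computed pointwise. Tensors and cotensors are $u\otimes\mu=u\circ\mu$ and $v\pitchfork\nu=v\searrow\nu$. Morphisms $u\to PX(\mu,\nu)$ correspond to morphisms $u\otimes\mu\to\nu$ and to morphisms $\mu\to u\pitchfork\nu$. The Yoneda embedding satisfies $PX(\mathsf yx,\mu)\cong\mu(x)$.

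**(E2)** For cocomplete $B$, restriction along $\mathsf y$ is an equivalence $\mathrm{Cocts}(PX,B)\simeq[X,B]$. The extension of $F:X\to B$ is left adjoint to the *nerve* $b\mapsto B(F-,b)$.

**(E3)** The 2-category of small $\mathcal W$-categories is cocomplete [4], and so has all small weighted bicolimits [10].

A functor $F:X\to B$ is *dense* if its nerve is fully faithful. In that case every small subcategory $X'\subseteq B$ containing its image is dense (compare [9, §5.2]). Indeed, if $X'$ is the full image, restriction $PX'\to PX$ is monic on hom-objects, which forces the nerve of $X'$ to be fully faithful. Enlarging $X'$ further composes the nerve with a fully faithful right Kan extension.

For a morphism $s$ of $PX$, write $\nu\perp s$ if $PX(s,\nu)$ is invertible. For a class $\Sigma$ of morphisms, let $\Sigma^\perp$ consist of the $\nu$ with $\nu\perp s$ for all $s\in\Sigma$. It is closed under cotensors and fibrewise limits. A reflection unit that has a retraction is invertible, so $C(X,c)=\{\eta^c_\mu:\mu\in PX\}^\perp$.

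### Locally presentable categories

We use the following facts about ordinary locally presentable categories [2].

**(L1)** They are complete, wellpowered and cowellpowered. By the adjoint functor theorems, a subcategory closed under products and subobjects is reflective, and so is the closure of a set of objects under limits.

**(L2)** A small-orthogonality class is reflective, locally presentable, and closed under $\tau$-directed colimits for some regular $\tau$. A right adjoint between locally presentable categories preserves $\tau$-directed colimits for some $\tau$.

**(L3)** Products of locally presentable categories are locally presentable. So are inserters and equifiers formed from cocontinuous functors between them, and categories of algebras for cocontinuous monads on them.

**(L4)** Under WVP, every limit-closed subcategory is reflective [2, 6.22]. Under VP, every orthogonality class is a small-orthogonality class [2, 6.24].

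## 3. The duality

Write $L_c\dashv J_c$ for the reflection onto $C(X,c)$.

**Lemma 1.** *Let $A=C(Y,d)=\Sigma^\perp$, and let $B$ be cocomplete. The functor*
$$-\circ L_d:\mathrm{Cocts}(A,B)\to\mathrm{Cocts}(PY,B)$$
*is fully faithful. For cocontinuous $h:PY\to B$ with right adjoint $h_*$, the following are equivalent:*

- (a) *$h$ lies in its essential image;*
- (b) *$h\eta^d$ is invertible;*
- (c) *$h_*$ takes values in $A$;*
- (d) *$h$ inverts $\Sigma$.*

*Every cocontinuous functor $A\to B$ has a right adjoint.*

*Proof.* Full faithfulness follows from the invertibility of the counit $L_dJ_d\to1$.

Since $PY(s,h_*b)\cong B(hs,b)$, the functor $h$ inverts $s$ exactly when $h_*b\perp s$ for all $b$. This proves (c)⇔(d). Applied to the class of units, it proves (b)⇔(c). Also (a)⇒(b), because $L_d\eta^d$ is invertible.

If (b) and (c) hold, then $hJ_d$ is left adjoint to the corestriction of $h_*$, and $h\cong hJ_dL_d$. This gives (a). Taking $h=kL_d$ for a cocontinuous $k:A\to B$ gives the last assertion. ∎

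**Lemma 2.** *For $\zeta:(X,c)\nrightarrow(Y,d)$, the following are equivalent:*

- (i) *$\zeta$ is continuous;*
- (ii) *$\zeta_*$ preserves closed presheaves;*
- (iii) *$L_c\zeta^*\eta^d$ is invertible.*

*Proof.* Lemma 1, applied to $L_c\zeta^*\dashv\zeta_*J_c$, gives (ii)⇔(iii). Given (iii), put
$$\theta=(c\zeta^*\eta^d)^{-1}\cdot\eta^c\zeta^*d.$$
Naturality of $\eta^c$ gives the equation required in (i).

Assume (i). Let $\mu$ be closed and put $\nu=\zeta_*\mu$. The counit $\zeta^*\nu\to\mu$ extends along $\eta^c$ to $c\zeta^*\nu\to\mu$. Compose this with $\theta_\nu$ and transpose to obtain $d\nu\to\nu$. The equation for $\theta$ makes this a retraction of $\eta^d_\nu$. Hence $\nu$ is closed. ∎

**Proof of Theorem A.** By Lemma 2(ii), continuous distributors contain the identities and are closed under composition. Put
$$\hat C\zeta=L_c\zeta^*J_d:C(Y,d)\to C(X,c).$$
This is left adjoint to the restriction of $\zeta_*$. These restrictions depend pseudofunctorially on $\zeta$. Taking mates makes $\hat C$ a pseudofunctor, contravariant on 1-cells.

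Closed distributors are the same as functors $Y\to C(X,c)$. By (E2), the assignment $\zeta\mapsto L_c\zeta^*$ is therefore an equivalence from closed distributors to $\mathrm{Cocts}(PY,C(X,c))$. By Lemmas 1 and 2, it follows that $\hat C$ restricts to an equivalence
$$\{\text{closed continuous }(X,c)\nrightarrow(Y,d)\}\simeq\mathrm{Cocts}(C(Y,d),C(X,c)).\tag{1}$$

For any $\zeta$, the unit $\zeta\to\operatorname{cl}\zeta$ induces a transformation $L_c\zeta^*\to L_c(\operatorname{cl}\zeta)^*$. It is invertible on representables, hence invertible by (E2). So if $\zeta$ is continuous, then $\operatorname{cl}\zeta$ is continuous and $\hat C\zeta\cong\hat C\operatorname{cl}\zeta$, naturally in $\zeta$.

Define composites by $\operatorname{cl}(\xi\circ\zeta)$, and identities as the closures of the identity distributors. We have natural isomorphisms
$$\hat C\operatorname{cl}(\xi\circ\zeta)\cong\hat C\zeta\circ\hat C\xi,\qquad \hat C\operatorname{cl}(1)\cong1.$$
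Since (1) is fully faithful, there are unique associativity and unit constraints compatible with these isomorphisms. They are coherent because their images are. We obtain a bicategory on which $\hat C$ is a pseudofunctor and a local equivalence.

Each $C(X,c)$ is cocomplete, and $L_c\mathsf y$ is dense because its nerve is $J_c$. So $C(X,c)$ lies in $\mathcal W\text{-}\mathbf{Sup}$. Conversely, if $A$ is cocomplete and $X\subseteq A$ is small and dense, then (E2) identifies $A$ with a reflective subcategory of $PX$. Thus $\hat C$ is a biequivalence. ∎

## 4. Discrete closure spaces

**Proof of Theorem B.** Suppose $\mathcal V$ is thin, and let $X_0$ be the discrete category on the objects of $X$. The ends defining the homs of $PX$ are products. Hence the right adjoint $PX\to PX_0$ is fully faithful, and every $C(X,c)$ is equivalent to a reflective subcategory of $PX_0$. Now apply Theorem A.

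Conversely, let $A$ be the $\mathcal V$-category of arrows $a=(a(0)\to a(1))$ of $\mathcal V$. It is a presheaf category. By hypothesis there are a set $D$ and an adjunction $L\dashv N:A\to\mathcal V^D$ with invertible counit. By (E2),
$$L(v_d)_{d\in D}\cong\coprod_dv_d\otimes a_d$$
for some objects $a_d\in A$.

Let $I$ be the unit of $\mathcal V$, and let $m:(0\to I)\to(I=I)$ be the morphism whose second component is the identity. Write $Nm=(b_d\to b'_d)_d$. The isomorphism $LNm\cong m$ gives
$$\coprod_d b_d\otimes a_d(0)\cong0$$
and three coproduct decompositions of $I$, with coprojections
$$x_d:b_d\otimes a_d(1)\to I,\qquad y_d:b'_d\otimes a_d(0)\to I,\qquad z_d:b'_d\otimes a_d(1)\to I.$$
Both $x_d$ and $y_d$ factor through $z_d$. A summand of an initial object is initial, so each $b_d\otimes a_d(0)$ is initial.

Let $f,g:I\to v$. The morphisms $x_d\otimes y_e$ into $I\otimes I\cong I$ are jointly epic. We check that $f$ and $g$ agree on each of them.

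- If $d=e$, symmetry identifies the domain with $(b_d\otimes a_d(0))\otimes(b'_d\otimes a_d(1))$, which is initial.
- If $d\ne e$, define $h:I\to v$ by $hz_d=fz_d$ and $hz_{d'}=gz_{d'}$ for $d'\neq d$. The morphism $x_d\otimes y_e$ factors through both $z_d$ and $z_e$. Hence
$$f(x_d\otimes y_e)=h(x_d\otimes y_e)=g(x_d\otimes y_e).$$

So $f=g$. Since $\mathcal V(u,v)\cong\mathcal V(I,[u,v])$, the category $\mathcal V$ is thin. ∎

## 5. Existence of limits and colimits

From now on $\mathcal W$ is presentable. The fibre $(PX)_q$ is the category of algebras for a cocontinuous monad on $\prod_x\mathcal W(|x|,q)$, so it is locally presentable.

**Lemma 3.** *Let $X$ be small.*

- (a) *A subcategory $A\subseteq PX$ that is closed under cotensors and fibrewise reflective is reflective.*
- (b) *The presentable reflective subcategories of $PX$ are exactly the $\Sigma^\perp$ with $\Sigma$ a set. Their fibres are closed under $\tau$-directed colimits for some $\tau$.*
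- (c) *For each $\nu\in PX$, the closure of $\{\nu\}$ under cotensors and fibrewise limits is reflective.*

*Proof.* (a) Let $\eta$ be the reflection of $\mu$ in its fibre. For $\nu\in A$ and $v:|\mu|\to|\nu|$, the object $v\pitchfork\nu$ is orthogonal to $\eta$ in the ordinary sense. By (E1), $\mathrm{Hom}(v,PX(\eta,\nu))$ is bijective. As $v$ is arbitrary, $\nu\perp\eta$.

(b) Let $s$ have type $p$ and $\nu$ type $q$. Then $\nu\perp s$ exactly when $\nu$ is orthogonal in the ordinary sense to $u\otimes s$ for every $u$ in a small strong generator of $\mathcal W(p,q)$. So for a set $\Sigma$, the fibres of $\Sigma^\perp$ are small-orthogonality classes. Now apply (L2) and (a).

Conversely, suppose $C(X,c)$ is presentable. By (L2), choose $\tau$ such that every $(PX)_q$ is locally $\tau$-presentable and $c$ preserves fibrewise $\tau$-directed colimits. Every unit is then a colimit of units at $\tau$-presentable objects. Up to isomorphism, these units form the required set.

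(c) Let $D_q$ be the limit closure in $(PX)_q$ of the objects $v\pitchfork\nu$, with $v$ in a small dense subcategory of $\mathcal W(q,|\nu|)$. It is reflective by (L1). It contains every $v\pitchfork\nu$ of type $q$, since $-\pitchfork\nu$ turns colimits into limits.

Each $w\pitchfork-$ preserves limits, and $w\pitchfork(v\pitchfork\nu)\cong(v\circ w)\pitchfork\nu$. So the $D_q$ are jointly closed under cotensors and form the stated closure. Apply (a). ∎

**Lemma 4.** *A cocomplete $\mathcal W$-category $A$ with locally presentable fibres has a small dense subcategory.*

*Proof.* Fix small generators of the hom-categories of $\mathcal W$. Choose a small $X\subseteq A$ such that each $X_q$ is dense in $A_q$ and $X$ is closed under tensors with these generators. This takes countably many enlargements.

The nerve $N:A\to PX$ has a left adjoint, and invertibility of the counit is a fibrewise condition. So it suffices to show that $N$ is fully faithful on fibres.

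Let $b,b'\in A_q$ and $\theta:Nb\to Nb'$. By density of $X_q$, there is a unique $f:b\to b'$ such that $\theta$ acts by composition with $f$ on all morphisms $x\to b$ with $x\in X_q$. Now let $x\in X$ be arbitrary, and let $\phi:u\to A(x,b)$ with $u$ a generator. Write $\phi':u\otimes x\to b$ for its transpose. Compatibility of $\theta$ with the action of the unit $u\to A(x,u\otimes x)$ shows that $\theta_x\phi$ has transpose $\theta_{u\otimes x}(\phi')=f\phi'$. Hence $\theta=Nf$. ∎

Part (a) of the next proposition is the analogue, for a base bicategory, of the results in [5].

**Proposition 5.**

- (a) *Small diagrams of presentable objects have weighted bilimits and bicolimits in $\mathcal W\text{-}\mathbf{Sup}$, and these are presentable.*
- (b) *If $\mathcal W$ is thin or VP holds, every object is presentable.*
- (c) *If WVP holds, all small weighted bicolimits exist.*

*Proof.* **Limits.** It suffices to construct products, inserters and equifiers [10]. Form them among all $\mathcal W$-categories. The given functors are cocontinuous, so the projections create weighted colimits. The results are therefore also limits among cocomplete categories and cocontinuous functors. Their fibres are the corresponding limits of fibres, which are locally presentable by (L3). Lemma 4 puts them in $\mathcal W\text{-}\mathbf{Sup}$.

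**Colimits.** Take any small weighted diagram $(A_j)$ in $\mathcal W\text{-}\mathbf{Sup}$. By countably many enlargements, choose small dense subcategories $X_j\subseteq A_j$ to which all functors of the diagram restrict. Identify $A_j$ with some $\Sigma_j^\perp\subseteq PX_j$.

Let $Z$ be the weighted bicolimit of the $X_j$, given by (E3). Its universal property also holds for large codomains, since each cocone lands in a small subcategory. For each leg $k:X_j\to Z$, let $k_!:PX_j\to PZ$ be the cocontinuous extension of $\mathsf yk$. Let $\Sigma$ be the union of the classes $k_!\Sigma_j$.

Let $B$ be cocomplete. By (E2) and Lemma 1, restriction $\mathrm{Cocts}(A_j,B)\to[X_j,B]$ is fully faithful. Its essential image consists of the functors whose extensions invert $\Sigma_j$. Hence the category of cocontinuous weighted cocones from $(A_j)$ to $B$ is equivalent, pseudonaturally in $B$, to the category of cocontinuous functors $PZ\to B$ that invert $\Sigma$.

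By Lemma 1, $\Sigma^\perp$ is therefore the bicolimit whenever it is reflective. If the $A_j$ are presentable, Lemma 3(b) lets us take $\Sigma$ to be a set, which completes (a). Under WVP, reflectivity follows from (L4) and Lemma 3(a), which proves (c).

**Part (b).** Every object has fibres equivalent to reflective subcategories of the fibres of some $PX$. If $\mathcal W$ is thin, they are equivalent to complete lattices. Under VP, they are small-orthogonality classes by (L4). In both cases they are locally presentable. ∎

Proposition 5 shows that the last condition in each list of Theorem C implies the others. It also shows that presentability of all objects gives all bilimits. It remains to prove, for a non-thin base with supports, that bipullbacks imply VP and bipushouts imply WVP.

## 6. Encoding relational structures over a non-thin base

Fix an object $a$ of a cocomplete category $\mathcal K$, and define
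$$T:\mathbf{Set}\to\mathcal K,\qquad TS=(1+S)\cdot a.$$
We regard $1$ as a base point. Pointed maps $1+S\to1+S'$ also induce morphisms $TS\to TS'$, so $T$ sends injections to split monomorphisms.

For $U\subseteq S$, let $e_U$ be the idempotent of $TS$ that sends the summands indexed by $S\setminus U$ to the base summand. Say that $U$ *supports* $x:g\to TS$ if $x$ factors through $TU$, equivalently if $e_Ux=x$. Write $\sigma(x)$ for the least support, when it exists.

**Lemma 6.** *A complete and cocomplete category has supports if it is*

- (a) *thin;*
- (b) *locally finitely presentable;*
- (c) *infinitary extensive; or*
- (d) *pointed, with all canonical maps from coproducts to products monic.*

Case (c) includes Grothendieck toposes. Case (d) includes Grothendieck abelian categories and Banach spaces with contractions.

*Proof.* (a) The empty set supports every morphism.

(b) Supports are closed under binary intersection, since $e_Ue_{U'}=e_{U\cap U'}$. If $g$ is finitely presentable, then $x$ has a finite support and hence a least one. For general $g$, take the union of the $\sigma(xf)$ over all $f:g'\to g$ with $g'$ finitely presentable.

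(c) Take the set of $s$ for which the pullback of the $s$-th summand along $x$ is not initial. It is a support because coproducts are universal. It is least because coproducts are disjoint and the initial object is strict.

(d) Let $\pi_s$ be the projections, and put $U=\{s\in S:\pi_sx\ne0\}$. Every support contains $U$. Killing the summands outside $1+U$ changes no component of $x$, so it fixes $x$. Thus $U$ is a support. ∎

**Lemma 7.** *Let $\mathcal K$ be locally $\kappa$-presentable with supports, and suppose the coprojections $a\rightrightarrows a+a$ are distinct. Then $T$ reflects isomorphisms and preserves directed colimits. It also preserves limits of inverse systems indexed by $\kappa^+$-directed posets.*

*Proof.* Mapping $TS$ to $a+a$ shows that its coprojections are pairwise distinct. So if $f:S\to S'$ is not injective, $Tf$ is not monic. If $f$ misses $t$, two maps $1+S'\to2$ that differ only at $t$ show that $Tf$ is not epic. Thus $T$ reflects isomorphisms. Preservation of directed colimits is clear.

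Let $f_{ij}:S_j\to S_i$ $(i\le j)$ be a $\kappa^+$-directed inverse system with limit $S$. It suffices to prove that
$$\mathcal K(g,TS)\to\lim_i\mathcal K(g,TS_i)$$
is bijective for $\kappa$-presentable $g$. Morphisms with such a domain have least supports of size less than $\kappa$.

*Injectivity.* Two morphisms $g\to TS$ have a common support $U$ of size less than $\kappa$. Some projection $S\to S_i$ is injective on $U$, and then $TU\to TS_i$ is monic.

*Surjectivity.* Let $(x_i)$ be a compatible family and put $\sigma_i=\sigma(x_i)$. Then
$$\sigma_i\subseteq f_{ij}(\sigma_j)\qquad(i\le j).\tag{2}$$
We claim that there is $i_0$ such that $f_{i_0j}$ is injective on $\sigma_j$ for all $j\ge i_0$.

Otherwise, build an increasing chain $(i(\rho))_{\rho<\kappa}$ such that, for each $\rho$, two distinct points of $\sigma_{i(\rho+1)}$ have the same image in $S_{i(\rho)}$. Let $j$ be an upper bound of the chain. By (2), each such pair lifts to a pair in $\sigma_j$. The lifted pair determines $\rho$, as the last stage at which its two images agree. This gives $\kappa$ distinct pairs in $\sigma_j$, contradicting $|\sigma_j|<\kappa$.

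Let $j\ge i\ge i_0$. Then $f_{ij}$ is injective on $\sigma_j$. Choose a pointed map $r:1+S_i\to1+S_j$ such that $rf_{ij}$ is the identity on $\sigma_j$. It carries $x_i$ to $x_j$, so the subset $r(\sigma_i)\subseteq\sigma_j$ supports $x_j$. By minimality, $r(\sigma_i)=\sigma_j$. Hence $f_{ij}$ restricts to a bijection $\sigma_j\to\sigma_i$.

The set $U=\lim_{i\ge i_0}\sigma_i\subseteq S$ thus maps bijectively onto each $\sigma_i$ with $i\ge i_0$. The factorizations $g\to T\sigma_i$ of the $x_i$ are compatible, because $T\sigma_i\to TS_i$ is monic. They define a morphism $g\to TU\to TS$ that induces $(x_i)$. ∎

For the rest of the paper, $\mathcal W$ is a non-thin presentable base with supports. Choose distinct parallel morphisms in some $\mathcal K=\mathcal W(p,q)$, and let $a$ be their domain. The coprojections $a\rightrightarrows a+a$ are then distinct. Take $\kappa$ and $T$ as in Lemma 7, and put $\lambda=\kappa^+$.

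Let $\mathbf{Str}$ be the category of sets with two binary relations and their homomorphisms. We regard graphs as structures whose second relation is empty. Let $\mathcal C$ be a skeleton of the structures of size less than $\lambda$. Let $X$ be the $\mathcal W$-category with the objects of $\mathcal C$, all of type $p$, and homs $\mathcal C(C,C')\cdot1_p$. Presheaves on $X$ of type $r$ are ordinary functors $\mathcal C^{\rm op}\to\mathcal W(p,r)$. For structures $G$ and $H$, put
$$\langle G\rangle=\mathbf{Str}(-,G)\cdot1_p\in(PX)_p,\qquad [H]=T\,\mathbf{Str}(-,H)\in(PX)_q.$$
The idea of linearizing a graph through its small subgraphs comes from Przeździecki's work on abelian groups [12].

A homomorphism $f:G\to H$ induces, by composition, a morphism
$$f^\sharp:a\otimes\langle G\rangle=\mathbf{Str}(-,G)\cdot a\to[H].$$

**Lemma 8.** *There is an isomorphism $T\,\mathbf{Str}(G,H)\cong PX(\langle G\rangle,[H])$, natural in $G$. Consequently, $[H]\perp\langle s\rangle$ if and only if $H$ is orthogonal to $s$ in $\mathbf{Str}$.*

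*Proof.* Consider the morphisms $f^\sharp$, together with the morphism $a\otimes\langle G\rangle\to[H]$ that sends every summand to the base summand. By (E1), they define a map $T\,\mathbf{Str}(G,H)\to PX(\langle G\rangle,[H])$, natural in $G$. For $G\in\mathcal C$ it is the Yoneda isomorphism.

An arbitrary $G$ is the $\lambda$-directed union of its substructures $G_i$ of size less than $\lambda$. We have $\langle G\rangle=\operatorname{colim}\langle G_i\rangle$ and $\mathbf{Str}(G,H)=\lim\mathbf{Str}(G_i,H)$. By Lemma 7, our map is the limit of the isomorphisms for the $G_i$. The last assertion follows because $T$ reflects isomorphisms. ∎

## 7. Bipullbacks imply VP

Suppose VP fails. Choose graphs $G_\alpha$ $(\alpha\in\mathrm{Ord})$ with no homomorphisms among them except identities. Let $\nabla_\alpha:G_\alpha+G_\alpha\to G_\alpha$ be the codiagonal, and put
$$A=\{\langle\nabla_\alpha\rangle:\alpha\in\mathrm{Ord}\}^\perp\subseteq PX.$$

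**Step 1: $A$ is reflective.** Each $s=\langle\nabla_\alpha\rangle$ has a section $t$, and $\nu\perp s$ says that $PX(ts,\nu)$ is the identity. This condition passes to products and subobjects. By (L1) and Lemma 3(a), there is a reflector $L:PX\to A$.

**Step 2: $A$ is not of the form $\Sigma^\perp$ with $\Sigma$ a set.** Let $\tau\ge\lambda$ be regular. The $G_\alpha$ are pairwise non-isomorphic, so some $G_\alpha$ has size at least $\tau$. Put $H=G_\alpha+G_\alpha$. There are two different homomorphisms $G_\alpha\to H$, so $[H]\notin A$ by Lemma 8.

Let $H'\subseteq H$ have size less than $\tau$. It receives no homomorphism from any $G_\beta$: composing with $\nabla_\alpha$ would factor the identity of $G_\alpha$ through $H'$. Hence $[H']\in A$.

But $[H]$ is the $\tau$-directed colimit of these $[H']$. As $\tau$ is arbitrarily large, Lemma 3(b) proves the claim.

**Step 3: a missing bipullback.** Write $B^\to$ for the arrow $\mathcal W$-category of $B$, whose fibres are the arrow categories of the $B_r$. Then $(PX)^\to$ is the presheaf category on the free $\mathcal W$-category of type $p$ on $\mathcal C\times\{0\to1\}$, and $A^\to$ is reflective in it. So
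$$(PX)^\to\xrightarrow{\ L^\to\ }A^\to\xleftarrow{\ \Delta\ }A,\qquad\Delta b=1_b,$$
is a cospan in $\mathcal W\text{-}\mathbf{Sup}$. Suppose it has a bipullback $E$, with projection $j:E\to(PX)^\to$.

Let $\{r\}$ be the one-object category with hom $1_r$. By (E2), $\mathrm{Cocts}(P\{r\},B)\simeq B_r$, so taking fibres preserves bilimits. The essential image of $j$ therefore consists of exactly the morphisms inverted by $L$.

Let $E'\subseteq E$ be small and dense, and let $\Sigma$ be the set of morphisms $j(e)$ with $e\in E'$. Then $A\subseteq\Sigma^\perp$. Since $j$ is cocontinuous, every morphism inverted by $L$ is a weighted colimit in $(PX)^\to$ of members of $\Sigma$. Hom-objects turn weighted colimits in the first variable into limits. So each object of $\Sigma^\perp$ is orthogonal to all the units of $L$.

Thus $A=\Sigma^\perp$, contradicting Step 2. This completes the proof of Theorem C(1). ∎

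## 8. Bipushouts imply WVP

Suppose WVP fails. There are then graphs $M_\gamma$ $(\gamma\in\mathrm{Ord})$ with exactly one homomorphism $M_\gamma\to M_\beta$ if $\gamma\ge\beta$, and none otherwise. Passing to a subsequence, we may assume that their cardinalities are infinite and strictly increasing.

We adapt the counterexamples of [2, Chapter 6]. Let $N_\gamma$ be $M_\gamma$ with $\neq$ as its second relation. Let $Z_\beta$ be $M_\beta$ with the total relation as its second relation. Put
$$H_\beta=Z_\beta+\coprod_{\delta<\beta}N_\delta.$$

Each $N_\gamma$ is connected. A homomorphism $N_\gamma\to N_\delta$ is an injective graph homomorphism, so $\gamma=\delta$ and it is the identity. There is exactly one homomorphism $N_\gamma\to Z_\beta$ if $\gamma\ge\beta$, and none otherwise. Hence $\mathbf{Str}(N_\gamma,H_\beta)$ is a singleton for all $\gamma$ and $\beta$.

Put $O=\langle\varnothing\rangle$. Let $s_\gamma:O\to\langle N_\gamma\rangle$ be the canonical morphism, and let $\Sigma=\{s_\gamma:\gamma\in\mathrm{Ord}\}$. By Lemma 8, every $[H_\beta]$ lies in $\Sigma^\perp$.

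**Lemma 9.** *There is no morphism $\eta:O\to R$ with $R\in\Sigma^\perp$ such that $PX(\eta,[H_\beta])$ is a split epimorphism for every $\beta$.*

*Proof.* Suppose there is one, and fix $\gamma$. Put $H=H_{\gamma+1}$, with inclusion $\iota:N_\gamma\to H$. Since $R\perp s_\gamma$, we have $\eta=ns_\gamma$ for some $n:\langle N_\gamma\rangle\to R$.

By the splitting and (E1), there is $m:a\otimes R\to[H]$ with
$$m(a\otimes\eta)=\iota^\sharp(a\otimes s_\gamma).$$
Since $[H]\perp s_\gamma$, it follows that $m(a\otimes n)=\iota^\sharp$.

Evaluate at the one-point structure $\bullet$ with empty relations. The component $n_\bullet$ is a family of morphisms $n_x:1_p\to R(\bullet)$, indexed by the points $x\in N_\gamma$. The composites $m_\bullet(a\circ n_x)$ are distinct coprojections of $[H](\bullet)$, so the $n_x$ are distinct.

Thus the fixed set $\mathrm{Hom}(1_p,R(\bullet))$ has at least $|N_\gamma|$ elements for every $\gamma$. This is impossible. ∎

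Pairs of reflective subcategories with non-reflective intersection were constructed in [1, 17]. The next lemma is in their spirit.

**Lemma 10.** *There are reflective subcategories $A^0,A^1\subseteq PX$ with $A^0\cap A^1=\Sigma^\perp$.*

*Proof.* Let $B\subseteq PX$ consist of the $\nu$ for which every $PX(s_\gamma,\nu)$ is monic. It contains $\Sigma^\perp$ and is closed under cotensors, products and subobjects.

Let $O_\alpha$ be the wide pushout of the $s_\gamma$ with $\gamma<\alpha$, so that $O_0=O$. For $\nu\in B$, the objects
$$D_\alpha(\nu)=PX(O_\alpha,\nu)=\bigcap_{\gamma<\alpha}PX(\langle N_\gamma\rangle,\nu)$$
form a decreasing chain of subobjects of $PX(O,\nu)$, continuous at limit ordinals. By wellpoweredness, the chain is constant from some least ordinal $h(\nu)$ onward. It is constant from $0$ onward exactly when $\nu\in\Sigma^\perp$.

We define a strictly increasing continuous sequence $(\alpha_i)_{i\in\mathrm{Ord}}$, and write $t_i:O_{\alpha_i}\to O_{\alpha_{i+1}}$ for the canonical morphism. Put $\alpha_0=0$, take suprema at limits, and put $\alpha_{\delta+1}=\alpha_\delta+1$ when $\delta$ is zero or a limit. The parity of an ordinal means the parity of its finite part.

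Suppose $\alpha_j$ is defined for $j\le i+1$. Put
$$B_i=B\cap\{t_j:j\le i,\ j\equiv i\ (\mathrm{mod}\ 2)\}^\perp.$$
By Lemma 3(b), the second factor is reflective and presentable. In each of its fibres, $B_i$ is closed under products and subobjects. So $B_i$ is reflective in $PX$, by (L1) and Lemma 3(a). Let $L_i$ be its reflector. Define $\alpha_{i+2}$ to be the least ordinal above $\alpha_{i+1}$ such that
$$\alpha_{i+2}\ge h(L_i\nu)\quad\text{for all }\nu\in PX\text{ of set-theoretic rank}<i.\tag{3}$$
There is only a set of such $\nu$, so this completes the recursion.

For $\varepsilon\in\{0,1\}$, put
$$A^\varepsilon=B\cap\{t_j:j\equiv\varepsilon\ (\mathrm{mod}\ 2)\}^\perp.$$
An object $\nu\in B$ lies in both exactly when $D_{\alpha_i}(\nu)=D_{\alpha_{i+1}}(\nu)$ for all $i$. By continuity, this says that its chain is constant. So $A^0\cap A^1=\Sigma^\perp$.

Given $\nu\in PX$, choose $i$ of parity $\varepsilon$ above its rank. By (3), $L_i\nu\perp t_j$ for all $j\ge i+2$. Since also $L_i\nu\in B_i$, we get $L_i\nu\in A^\varepsilon$. As $A^\varepsilon\subseteq B_i$, the unit $\nu\to L_i\nu$ is a reflection into $A^\varepsilon$. ∎

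**End of the proof of Theorem C(2).** Suppose the two reflectors $A^0\leftarrow PX\to A^1$ have a bipushout $E$ in $\mathcal W\text{-}\mathbf{Sup}$. Let $\ell:PX\to E$ be the diagonal of the square, with right adjoint $\ell_*$. Since $\ell$ factors through both reflectors, Lemma 1 shows that $\ell_*$ takes values in $A^0\cap A^1=\Sigma^\perp$. Let
$$\eta:O\to R=\ell_*\ell O$$
be the unit.

Fix $\beta$. By Lemma 3(c), $[H_\beta]$ lies in a reflective subcategory $D\subseteq PX$ contained in $\Sigma^\perp$. By Lemma 1, the reflector onto $D$ factors, up to isomorphism, through each of the reflectors onto $A^0$ and $A^1$. It is therefore isomorphic to $k\ell$ for some cocontinuous $k:E\to D$.

Taking right adjoints gives $[H_\beta]\cong\ell_*e$ for some $e\in E$. The composite
$$PX(O,\ell_*e)\cong E(\ell O,e)\xrightarrow{\ \ell_*\ }PX(R,\ell_*e)\xrightarrow{\ PX(\eta,1)\ }PX(O,\ell_*e)$$
is the identity. So $PX(\eta,[H_\beta])$ is a split epimorphism for every $\beta$, contradicting Lemma 9. ∎
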